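# Finite-Size Scaling of the Non-Phononic Spectrum of a Quenched Two-Dimensional Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-phononic density of states of two-dimensional glasses is usually fitted to $\omega^\beta$, and both $\beta=3.5$ and $\beta=4$ have been reported. Here we determine its joint dependence on frequency and system size for an anharmonic soft spot in an elastic lattice of $N$ particles, quenched by steepest descent from temperature $T$. We prove that below the first sound mode the density of states is asymptotically proportional to $(T/N)^{1/6}(\log N)^2\omega^3$. The quasi-localized excitations of the same samples follow a single scaling function, which crosses over to $(\log N)^{5/2}\omega^4$ at $\omega\sqrt{\log N}\sim(T/N)^{1/6}$. The exponent 3.5 occurs only within this slowly moving crossover. We also find that the distances to instability have a pseudogap with exponent 3/8. These results follow from a connection between the quench and the persistence problem of two-dimensional diffusion.

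---

Glasses have more low-frequency vibrational modes than Debye theory predicts. The additional modes are commonly described by a power law $\omega^\beta$, and much work has gone into deciding whether $\beta$ is universal. The question is hardest in two dimensions, where these modes are rare and mix strongly with sound waves.

There are two ways to avoid the mixing. One is to count harmonic modes below the first transverse sound frequency $\omega_{T1}$. In this way Wang, Szamel and Flenner [1] found $\beta\approx3.5$ for all sizes above 100 particles. Their cumulative density of states was approximately a function of $\omega\sqrt{\log N}$, the variable proposed in Ref. [2]. They also reported an unexplained exponent below 3.5 at the lowest frequencies for $N=30\,000$. The other way is to study non-linear excitations [3], which do not mix with sound. From these, and from harmonic spectra, Lerner and Bouchbinder [4] argued that $\beta$ tends to 4 with increasing size.

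Later simulations related the exponent to instabilities caused by the boundary conditions [5] and to the truncation of the potential [6]. On the theoretical side, a single soft potential [7] gives $\beta=3$ if all local minima are counted and $\beta=4$ if only the global minimum is kept [8]. Both kinds of modes have been identified in athermal glasses [9], and quartic spectra arise in mean-field models [10]. These arguments do not give the probability that a quench ends in a nearly unstable minimum. To our knowledge, the dependence of this probability on system size has not been derived.

Here we derive it for one soft spot in a harmonic lattice, treating the dynamics and the elastic coupling without approximation. The results are theorems about this model. Their application to particle glasses is a hypothesis, which we discuss at the end.

We take a triangular lattice of $N=L^2$ unit masses joined by unstressed unit springs along the unit vectors $a_1,a_2,a_3$. It is periodic along $a_1$ and $a_2$. Uniform translations are discarded, so the lattice Hessian $K$ is positive definite, with lowest frequency $\omega_{T1}\simeq\pi\sqrt{2/N}$.

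One bond parallel to $a_1$ is the soft spot. Its elongation divided by $\sqrt2$ is $s=b\cdot u$, where $u$ is the displacement vector and $|b|=1$. Since the $3N$ bonds are equivalent, the compliance is $g=b\cdot K^{-1}b=(N-1)/(3N)$. The energy is

$$U=\tfrac12u\cdot Ku-\frac{s^2}{2g}+V(s),\qquad V(s)=\tfrac14s^4+\tfrac12\kappa s^2-fs.\tag{1}$$

Thus $V$ is the energy of the spot after its surroundings have relaxed.

We draw $(\kappa,f)$ from a continuous, compactly supported density $p$ with $p_0=p(0,0)>0$. We then draw $u$ from the Boltzmann distribution at a fixed parent temperature $T>0$ and follow $\dot u=-\nabla U$. The energy is confining and has at most three critical points, so the flow converges, almost surely to a minimum. Let $s_*$ be the final value of $s$, and let $\nu=V''(s_*)$ be the final stiffness. Throughout, $N$ is large, and the constants $c,C$ do not depend on $N$, $\kappa$ or $f$.

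Our main result concerns the probability density $w_N$ of $\nu$. As $N\to\infty$ and $\nu\to0$ at any relative rate,

$$w_N(\nu)=[1+o(1)]\,p_0\,\ell_N\,\nu\,\Psi(\nu/\ell_N^2),\qquad \ell_N=(T/N)^{1/6}.\tag{2}$$

The function $\Psi$, given in Eq. (24), does not depend on $T$ or $p$. It is continuous and positive on $[0,\infty)$, and $\Psi(z)/\sqrt z$ tends to a finite constant $c_\infty\ge4/3$ as $z\to\infty$.

Equation (2) determines the outcome of both measurements. We normalize densities of states per soft spot and set $A=2/(\sqrt3\pi)$. For any fixed $\delta>0$, the harmonic density of states obeys

$$D(\omega)=[1+o(1)]\,2p_0\Psi(0)\,(T/N)^{1/6}(A\log N)^2\,\omega^3\tag{3}$$

uniformly for $0<\omega\le(1-\delta)\omega_{T1}$.

Next let $H$ be the final Hessian and $\Omega^2$ the Rayleigh quotient of the response field $H^{-1}b$. Because $s$ is the only anharmonic direction, this field is the non-linear excitation of Ref. [3]. The density of $\Omega$ obeys

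$$D_{\rm nl}(\Omega)=[1+o(1)]\,2p_0c_\infty(A\log N)^{5/2}\,\Omega^4,\qquad \ell_N\ll\Omega\sqrt{\log N}\ll1,\tag{4}$$

and it has the form (3) for $\Omega\sqrt{\log N}\ll\ell_N$.

Finally, for $\kappa<0$ let $x$ be the smallest change of $f$ that destroys the occupied minimum. For every $\delta>0$ and all small $x$, its density satisfies

$$c_\delta\,(x+N^{-1/2})^{3/8+\delta}\le\mathcal P(x)\le C_\delta\,(x+N^{-1/2})^{3/8-\delta}.\tag{5}$$

The mechanism is as follows. Sound modes relax slowly during steepest descent [11], and they exert on the spot a random force that decays as $t^{-1/2}$ until $t\sim N$. A nearly unstable well stays occupied only if this force does not turn against it. This is a persistence problem [12] with exponent $\theta=3/16$. For a spot with cubic coefficient of order $\tau$, the survival probability is roughly $[(x+N^{-1/2})/\tau^3]^{2\theta}$. Since $6\theta>1$, the integral over $\tau$ is dominated by $\tau\sim\max(\sqrt\nu,N^{-1/6})$. We now prove this picture.

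We start by eliminating the lattice, following Zwanzig [13]. Diagonalize $K$ on the subspace orthogonal to $b$, choosing the basis so that at most one vector per eigenvalue couples to $s$. Uncoupled vectors are unperturbed lattice modes and can be dropped. In the remaining coordinates $y_j$, with $\lambda_1<\lambda_2<\cdots$,

$$U=V(s)+\tfrac12\sum_j\lambda_j(y_j-c_js)^2.\tag{6}$$

Put $\rho_j=\lambda_jc_j^2$ and $y_j(t)=c_jq_j(t)+[y_j(0)-c_js(0)]e^{-\lambda_jt}$. Then $q_j(0)=s(0)$ and

$$\dot s=-V'(s)+\sum_j\rho_j(q_j-s)+\eta(t),\qquad \dot q_j=\lambda_j(s-q_j).\tag{7}$$

By Eq. (6) and the Boltzmann distribution, $\eta(t)=\sum_j\sqrt{T\rho_j}\,Z_je^{-\lambda_jt}$. The $Z_j$ are independent standard Gaussians, independent of $s(0)$, $\kappa$ and $f$. Hence

$$\langle\eta(t)\eta(t')\rangle=T\,\Gamma(t+t'),\qquad\Gamma(t)=\sum_j\rho_je^{-\lambda_jt}.\tag{8}$$

We need three properties of the lattice. First,

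$$\sum_{\lambda_j\le\lambda}\rho_j\le C\lambda,\qquad\lambda_j\le C,\tag{9}$$

and therefore $\Gamma(t)\le C/(1+t)$. Second, if $R\to\infty$ and $N/R\to r\in[1,\infty]$, then for $t>0$

$$R\,\Gamma(Rt)\to\begin{cases}r^{-1}\Gamma_*(t/r),&r<\infty,\\ A/t,&r=\infty,\end{cases}\tag{10}$$

where

$$\Gamma_*(t)=\sum_{Q\ne0}\left[12\cos^2\!\phi\,\sin^2\!\phi\;e^{-3Q^2t/8}+4\cos^4\!\phi\;e^{-9Q^2t/8}\right].\tag{11}$$

The sum runs over the reciprocal lattice, and $\phi$ is the angle between $Q$ and $a_1$. Third,

$$N\lambda_1\to2\pi^2,\qquad N\rho_1\to9,\qquad\liminf N\lambda_2\ge6\pi^2.\tag{12}$$

To prove these, let $\mu$ be the measure that puts weight $|b\cdot\psi|^2/\lambda$ at the eigenvalue $\lambda$ of each normalized mode $\psi$ of $K$. The dynamical matrix is $\sum_i4\sin^2(k\cdot a_i/2)\,a_ia_i^{\sf T}$, with $k=Q/L$. Its eigenvalues are at least $ck^2$ in the first Brillouin zone, and they approach $3k^2/8$ and $9k^2/8$ at small $k$.

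A mode with polarization $\epsilon$ has weight $2\sin^2(k\cdot a_1/2)(a_1\cdot\epsilon)^2/(N\lambda)\le1/(2N)$. It follows that $\mu([0,\lambda])\le C\lambda$. At small $k$ the transverse and longitudinal weights are $4\cos^2\!\phi\sin^2\!\phi/(3N)$ and $4\cos^4\!\phi/(9N)$. Hence the Laplace transform of $9\mu$ obeys Eq. (10). For $r=\infty$ the limit is a Riemann sum with cell area $8\pi^2/\sqrt3$, which gives $A=(\sqrt3/8\pi)(4+4/3)$.

Let $G(\zeta)=\int\mu(d\lambda)/(\lambda+\zeta)$, so that $b\cdot(K+\zeta)^{-1}b=g-\zeta G$. The Schur complement formula gives

$$\frac1{g-\zeta G}=\frac1g+\zeta+\zeta\sum_j\frac{\rho_j}{\lambda_j+\zeta},\quad\text{whence}\quad\sum_j\frac{\rho_j}{(\lambda_j+\zeta)^2}=\frac{-G'-G^2/g}{(g-\zeta G)^2}.\tag{13}$$

For $\zeta\le1$ we have $-G'\le C/\zeta$, $G\le C\log(2/\zeta)$ and $g-\zeta G\ge1/(\|K\|+1)$. Together with $\sum_j\rho_j\le\|K\|$, this proves Eq. (9).

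Now replace $\zeta$ by $\zeta/R$ and divide the second identity by $R$. The terms $G^2/R$ and $\zeta G/R$ vanish, and $g^{-2}\to9$. The rescaled measure $\sum_jR\rho_j\delta_{R\lambda_j}$ therefore has the same limiting second-order Stieltjes transform as the rescaled $9\mu$. This transform determines a measure, and Eq. (9) controls the tails. The two measures thus have the same limit, which proves Eq. (10).

By Eq. (13), the $\lambda_j$ strictly interlace the atoms of $\mu$. The six shortest wave vectors are degenerate by symmetry, so the first atom is at $\omega_{T1}^2$ and the next is at $[3+o(1)]\omega_{T1}^2$. Only $\lambda_1$ lies below the second atom. It must therefore carry the first term of Eq. (11), which is $9e^{-2\pi^2t}$. This proves Eq. (12).

We can now relate frequencies to the stiffness. By Eq. (6), $\omega<\omega_{T1}$ is a harmonic frequency if and only if

$$\nu=\omega^2M(\omega),\qquad M(\omega)=1+\sum_j\frac{\rho_j}{\lambda_j-\omega^2}.\tag{14}$$

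The right side of the first equation increases with $\omega$. The field $H^{-1}b$ has $y_j=c_js$, so $\nu=\Omega^2M(0)$. Equations (9), (10) and (12) give

$$M(0)=1+\int_0^\infty\Gamma\,dt=[A+o(1)]\log N,\qquad\sum_j\rho_j/\lambda_j^2\le CN.$$

Thus $M(\omega)-M(0)$ and $\omega M'(\omega)$ are bounded for $\omega\le(1-\delta)\omega_{T1}$. In this window $\nu/\ell_N^2=O(N^{-2/3}\log N)$ tends to zero. Equations (3) and (4) now follow from Eq. (2) by a change of variable.

To prove Eq. (2) we first bound the force. By Eq. (9), the $i$th derivative $\eta^{(i)}(t)$ has variance at most $C(1+t)^{-2i-1}$. Also, $\sup_{t'\ge t}|\eta^{(i)}(t')|\le\int_t^\infty|\eta^{(i+1)}|\,dt'$. Applying Minkowski's inequality to the Gaussian moments gives

$$\Pr\Big[\sup_{t'\ge t}|\eta^{(i)}(t')|>v\,(1+t)^{-i-1/2}\Big]\le Ce^{-cv^2},\qquad i=0,1.\tag{15}$$

Let $S=\sup_t|s(t)|$. Each $q_j$ is an average of past values of $s$, so $s$ can reach a new maximum only where $V'(s)\le\eta$, and similarly for a new minimum. Hence $S\le|s(0)|+C(1+\sup|\eta|)$, and $\Pr[S>v]\le Ce^{-cv^2}$.

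Next we find conditions on the force that decide the final well. For $\kappa=-3\tau^2$ with $\tau>0$, write

$$V'(s)=(s-\tau)^2(s+2\tau)-x,\qquad x=f+2\tau^3,\qquad x'=4\tau^3-x.\tag{16}$$

There are two wells when $x,x'>0$. The right well lies at $s>\tau$ and is a distance $x$ from instability. The left well lies at $s<-\tau$. For times $t_a<t_b$ define

$$\Delta=t_b-t_a,\qquad F=\frac{S+\tau}{\Delta}\Big(1+\int_0^\Delta\Gamma\,dt\Big)\le C(S+\tau)\frac{\log(2+\Delta)}{\Delta}.$$

The quench ends in the right well if

$$\eta\ge x'+F\ \text{ on }[t_a,t_b],\qquad\eta(t)\ge-x+F\,\frac{\Gamma(t)}{\Gamma(t_b)}\ \text{ for }t\ge t_b.\tag{17}$$

It ends in the left well if

$$\eta\le-x-F\ \text{ on }[t_a,t_b],\qquad\eta(t)\le x'-F\ \text{ for }t\ge t_b.\tag{18}$$

Indeed, the system (7) is cooperative, so it obeys the comparison principle [14]. Let $\varphi$ rise linearly from $-S$ at $t_a$ to $\tau$ at $t_b$ and then stay constant. Start its auxiliary variables at $-S\le q_j(t_a)$. Then $s\ge\varphi$ provided that

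$$\dot\varphi+\int_{t_a}^t\Gamma(t-t')\dot\varphi(t')\,dt'+V'(\varphi)\le\eta(t).$$

On $[t_a,t_b]$ the first two terms sum to at most $F$, and $V'(\varphi)\le x'$. Afterwards $V'(\varphi)=-x$. Since $\Gamma$ is log-convex, $\Gamma(t-t')/\Gamma(t)$ does not increase with $t$, so the integral is then at most $F\Gamma(t)/\Gamma(t_b)$. This proves criterion (17). Criterion (18) is its mirror image, using $\Gamma(t)\le\Gamma(t_b)$.

We now turn to persistence. Let $Y$ be the centered stationary Gaussian process with covariance $\operatorname{sech}[(v-v')/2]$. We use the known result

$$\lim_{m\to\infty}m^{-1}\log\Pr[Y>0\text{ on }[0,m]]=-\theta,\qquad\theta=3/16.\tag{19}$$

It was obtained by Poplavskyi and Schehr [15] and proved by FitzGerald, Tribe and Zaboronski [16]. The latter state it for the Gaussian power series, which becomes $Y$ after normalization and the substitution $\tanh(v/2)$ for its argument.

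Let $X(t)=\eta(t)/\sqrt{T\Gamma(2t)}$. By Eqs. (10) and (15), $X(te^v)$ converges in law to $Y(v)$ on compact intervals when $t\to\infty$ and $t/N\to0$. We claim that for every $\delta>0$ there are $h,B>0$ such that, for $B\le t_1\le t_2\le N/B$,

$$\begin{aligned}\Pr[X>0\text{ on }[t_1,t_2]]&\ge B^{-1}(t_1/t_2)^{\theta+\delta},\\ \Pr[X>-h\text{ on }[t_1,t_2]]&\le B\,(t_1/t_2)^{\theta-\delta}.\end{aligned}\tag{20}$$

The proof adapts the block method of Refs. [17]. It uses Slepian's inequality [18]: raising the covariances of a Gaussian process at fixed variances raises the probability that it stays above a level. We take $B$ so large that $1/2\le t\Gamma(t)/A\le2$ on $[B,2N/B]$.

For the lower bound, cover $[t_1,t_2]$ by blocks of length $m$ in $\log t$. All covariances are positive, so the probability is at least the product over blocks. By Eq. (19), each factor exceeds $e^{-(\theta+\delta)m}$ when first $m$ and then $B$ are large.

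For the upper bound we first control the change of level. For $m\ge2$, the function $\chi(v)=\int_0^m\operatorname{sech}[(v-v')/2]\,dv'$ exceeds 1 on $[0,m]$, and its squared Cameron–Martin norm is at most $2\pi m$. Shifting $Y$ by $3h\chi$ and applying Hölder's inequality gives

$$\Pr[Y\ge-3h\text{ on }[0,m]]\le\Pr[Y>0\text{ on }[0,m]]^{1-\delta}\,e^{9\pi h^2m/\delta}.$$

With $h=\delta/6$ and $m$ large, this is at most $e^{-(\theta-3\delta)m}$.

Set $\varepsilon=(h/m)^2$, and place $n$ blocks of length $m$ in $[\log t_1,\log t_2]$. The correlation of $X(t)$ and $X(t')$ is at most $C\sqrt{t/t'}$ for $t<t'$. Gaps of length $O(\log m)$ therefore make the correlation between blocks $i\ne j$ at most $\varepsilon2^{-|i-j|}$.

On block $i$, replace $X$ by $\sqrt{1-\varepsilon}\,X_i+\sqrt\varepsilon\,\xi_i$. Here the $X_i$ are independent copies of $X$, and $\xi$ is an independent Gaussian sequence with covariance $2^{-|i-j|}$. This replacement can only raise the covariances. If the new process exceeds $-h$, then on each block either $\xi_i>m$ or $X_i\ge-3h$.

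For any set $J$ of blocks, $\sum_{i\in J}\xi_i$ has variance at most $3|J|$. So all these $\xi_i$ exceed $m$ with probability at most $e^{-m^2|J|/6}$. Summing over $J$ bounds the persistence probability, for large $B$, by

$$\big[2e^{-(\theta-3\delta)m}+e^{-m^2/6}\big]^n.$$

We may take $n=\lfloor\log(t_2/t_1)/(m+O(\log m))\rfloor$. Choosing $m$ large and renaming $\delta$ completes the proof of Eq. (20).

The central estimate is that nearly unstable wells are rarely occupied. Let $P$ be the probability of ending in the right well for given $\kappa$ and $f$. For every $\gamma<3/8$,

$$P\le C_\gamma\,y^\gamma,\qquad y=(x+N^{-1/2})/\tau^3.\tag{21}$$

It suffices to treat small $y$. Fix a small $\delta$ and set $t_1=\tau^{-6}y^{-\delta}$ and $t_2=\tau^{-6}y^{-2+\delta}$. Since $\tau$ is bounded,

$$t_1\ge cy^{-\delta},\qquad t_2\le y^\delta N,\qquad x\le y^{\delta/2}t_2^{-1/2}.$$

We apply Eq. (15), on dyadic time intervals in the case of $\dot\eta$, and the tail bound on $S$. Except with probability $C\exp(-cy^{-\delta/5})$,

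$$S\le t_1^{1/10},\qquad|\eta(t)|\le\tau^3\ \text{ and }\ |\dot\eta(t)|\le t^{-7/5}\ \text{ for all }t\ge t_1.$$

Suppose these bounds hold and $X(t_a)\le-h$ at some $t_a\in[t_1,t_2]$. Then $\eta(t_a)\le-ch\,t_a^{-1/2}$. Take $\Delta=t_a^{4/5}$. On $[t_a,t_b]$ the force changes by at most $t_a^{-3/5}$, while $F\le Ct_a^{-7/10}\log t_a$ and $x\le y^{\delta/2}t_a^{-1/2}$. The first condition in (18) therefore holds for small $y$. The second holds because $x'\ge3\tau^3$ and $F\le t_1^{-1/2}\le\tau^3$. So the quench ends on the left.

Apart from the exceptional event, ending on the right thus requires $X>-h$ on $[t_1,t_2]$. By Eq. (20), this has probability at most $By^{(2-2\delta)(\theta-\delta)}$, which proves Eq. (21).

We are ready to compute the stiffness distribution. A minimum at $s_*$ with stiffness $\nu$ corresponds to $\kappa=\nu-3s_*^2$ and $f=\nu s_*-2s_*^3$. The Jacobian of this map is $\nu$, as in Ref. [8]. Therefore

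$$w_N(\nu)=\nu\int ds_*\;p(\nu-3s_*^2,\ \nu s_*-2s_*^3)\,P(s_*,\nu),\tag{22}$$

where $P(s_*,\nu)$ is the probability of reaching that minimum. It is even in $s_*$. For $|s_*|<\frac23\sqrt\nu$ the minimum is unique and $P=1$. For $s_*>\frac23\sqrt\nu$ it is the right well of Eq. (16), with

$$\tau^2=s_*^2-\nu/3,\qquad x=(s_*-\tau)^2(s_*+2\tau)\le\nu^2/(3s_*).\tag{23}$$

Consider any sequence with $N\to\infty$, $\nu\to0$ and $\nu/\ell_N^2\to z\in[0,\infty]$. Put

$$\ell=\max(\ell_N,\sqrt\nu),\qquad s_*=\ell\sigma,\qquad R=T\ell^{-6}.$$

Then $N/R\to r=\max(1,z^3)$. For fixed $\sigma>\frac23\sqrt{\min(z,1)}$, the ratios $x/\ell^3$ and $x'/\ell^3$ converge to limits $\alpha_-\ge0$ and $\alpha_+>0$. We have $\alpha_-=0$ only when $z=0$.

The rescaled force $\ell^{-3}\eta(Rt)$ has covariance $R\Gamma(R(t+t'))$. By Eqs. (10) and (15), it converges in law, uniformly on every interval $[t_0,\infty)$ with $t_0>0$. The limit is a smooth Gaussian process $\bar\eta$ with covariance $\bar\Gamma(t+t')$, where $\bar\Gamma$ is the right side of Eq. (10).

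When $r=1$, the ratio $\ell^{-3}\eta(Rt)/[R\Gamma(Rt)]$ also converges uniformly on these intervals, to $\bar\eta/\bar\Gamma$. To see this, multiply numerator and denominator by $e^{\lambda_1Rt}$. By Eq. (12), $\lambda_j-\lambda_1\ge\lambda_j/2$ for $j\ge2$. The bounds (9) and (15) thus apply to the terms with $j\ge2$, which vanish uniformly at large $t$. It also follows that $\bar\eta/\bar\Gamma$ has a limit proportional to $Z_1$ at infinity, and this limit is almost surely nonzero.

Define

$$t_+=\sup\{t:\bar\eta(t)\ge\alpha_+\},\qquad t_-=\sup\{t:\bar\eta(t)\le-\alpha_-\},$$

with $\sup\emptyset=0$. Almost surely $\bar\eta$ tends to zero at infinity. It is unbounded near $t=0$, where its variance diverges. Hence $t_+\ne t_-$. By Bulinskaya's lemma [18], $\bar\eta$ is almost surely nowhere tangent to either level.

We now show that $P(\ell\sigma,\nu)\to\Pr[t_+>t_-]$. By the Skorokhod representation we may assume that the rescaled forces converge almost surely. With probability tending to one, $S\le1/\ell$. For any fixed interval of rescaled time we then have $F=O(\ell^5\log\ell^{-1})=o(\ell^3)$.

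If $t_+>t_-$, there is a compact interval after $t_-$ on which $\bar\eta>\alpha_+$. From its end onward, $\bar\eta+\alpha_-$ has a positive infimum if $\alpha_->0$, and $\bar\eta/\bar\Gamma$ has a positive infimum if $\alpha_-=0$. In both cases criterion (17) eventually holds.

If $t_->t_+$, there is a compact interval after $t_+$ on which $\bar\eta<-\alpha_-$. From its end onward, $\alpha_+-\bar\eta$ has a positive infimum, so criterion (18) eventually holds. This establishes the limit.

For $\sigma\ge2$, Eq. (23) gives $y\le C\sigma^{-3}$, and Eq. (21) gives $P\le C\sigma^{-3\gamma}$. Because $3/8>1/3$, we can choose $\gamma$ so that this bound is integrable. Dominated convergence in Eq. (22) yields $w_N/(p_0\nu\ell)\to\psi(z)$, where $\psi(z)$ is the integral of the limiting probability over all $\sigma$.

This limit holds along every such sequence, so a diagonal argument shows that $\psi$ is continuous on $[0,\infty]$. The single-well range gives $\psi(z)\ge\frac43\sqrt{\min(z,1)}$. Also $\psi(0)>0$, since a large $Z_1$ forces $t_+>t_-$. Equation (2) follows, with $\Psi(z)=\max(1,\sqrt z)\,\psi(z)$ and $c_\infty=\psi(\infty)$.

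Undoing the rescaling by $r$ gives the explicit form

$$\Psi(z)=\tfrac43\sqrt z+2\int_{2\sqrt z/3}^\infty\Pi(\sigma,z)\,d\sigma.\tag{24}$$

Here $\Pi(\sigma,z)=\Pr[t_+>t_-]$ for the process with covariance $\Gamma_*(t+t')$. The levels are $\alpha_-=x$ and $\alpha_+=x'$, computed from Eqs. (16) and (23) at $(s_*,\nu)=(\sigma,z)$.

It remains to prove Eq. (5). Changing variables from $(\kappa,f)$ to $(\tau,x)$ gives

$$\mathcal P(x)=6\sum_\pm\int_0^\infty p\big(-3\tau^2,\pm(x-2\tau^3)\big)\,P\,\tau\,d\tau.$$

The upper bound follows from Eq. (21), since $\tau^{1-3\gamma}$ is integrable at zero.

For the lower bound, restrict $\tau$ to a fixed interval of small positive values on which $p\ge p_0/2$. If $s(0)\ge\tau$ and $\eta\ge-x$ at all times, comparison with the constant $\tau$ shows that the quench ends on the right. The first event has probability at least $c$ and is independent of the second.

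Set $t_2=\min(C_0/x^2,N/B)$ with $C_0$ large. By Slepian's inequality, the probability of the second event is at least the product of the probabilities on three intervals.

- On $[0,B]$ the probability is at least $c$. Indeed, $\eta(t)-\eta(0)\Gamma(t)/\Gamma(0)$ is independent of $\eta(0)$ and is controlled by Eq. (15), so a large $\eta(0)$ keeps $\eta$ positive.
- On $[B,t_2]$ it is at least $c\,t_2^{-\theta-\delta}$, by Eq. (20).
- On $[t_2,\infty)$ it is at least $c$. This follows from Eq. (15) if $t_2=C_0/x^2$. If $t_2=N/B$, it follows from the convergence of the ratio with $R=N$ and a large $Z_1$.

Since $t_2$ is of order $(x+N^{-1/2})^{-2}$, Eq. (5) follows.

Pseudogaps in $\mathcal P(x)$ are well known in amorphous solids [19]. They have been explained by first-passage arguments in which the noise comes from other plastic events [20]. Here the noise comes from harmonic relaxation alone, and the exponent is fixed by Eq. (19).

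We now compare with the simulations. Let $I$ be the cumulative density of $\Omega$, and let $z=M(0)\Omega^2/\ell_N^2$. By Eq. (2), the local exponent $d\log I/d\log\Omega-1$ tends to

$$\beta(z)=\frac{2z^2\Psi(z)}{\int_0^zz'\Psi(z')\,dz'}-1.$$

This continuous function goes from 3 at $z=0$ to 4 at $z=\infty$. It therefore equals 3.5 at a frequency for which $\Omega\sqrt{\log N}$ is a fixed multiple of $(T/N)^{1/6}$. Between $N=196$ and $N=30\,000$, the sizes collapsed in Ref. [1], this scale changes by a factor of only 2.3. A fit over a limited range of $\omega\sqrt{\log N}$ could thus return an intermediate exponent that hardly depends on size.

The model also has the two other trends reported in the simulations. At fixed $\Omega\sqrt{\log N}$, larger systems and colder parent states lie further toward the quartic side, as in Ref. [4]. At the lowest frequencies the exponent falls below 3.5, as found for the largest system of Ref. [1]. Since $\omega_{T1}\sim N^{-1/2}$ decreases faster than the crossover, the window below the first sound mode eventually contains only the cubic law. In this model, enlarging the system never reveals the quartic law in that window, although the quartic law governs the thermodynamic limit.

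These comparisons are qualitative. We have not treated a finite density of interacting spots, the large rearrangements in a quench from a hot liquid, or minimizers with inertia. Our asymptotic results also say nothing about systems of fewer than 100 particles. The mechanism can be tested directly in particle glasses prepared by steepest descent. If it applies, the cumulative density of states divided by $(\omega\sqrt{\log N})^4$ should approach a low-frequency plateau that decreases as $N^{-1/6}$, whereas a pure $\omega^{3.5}$ law has no such plateau.

---

[1] L. Wang, G. Szamel, and E. Flenner, arXiv:2211.07543; Phys. Rev. Lett. **127**, 248001 (2021).

[2] G. Kapteijns, E. Bouchbinder, and E. Lerner, Phys. Rev. Lett. **121**, 055501 (2018).

[3] L. Gartner and E. Lerner, SciPost Phys. **1**, 016 (2016).

[4] E. Lerner and E. Bouchbinder, arXiv:2208.05725; see also E. Lerner, Phys. Rev. E **101**, 032120 (2020).

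[5] S. Chakraborty et al., arXiv:2412.06475.

[6] W. Schirmacher et al., Nat. Commun. **15**, 3107 (2024); F. C. Mocanu et al., arXiv:2609.12665.

[7] V. G. Karpov, M. I. Klinger, and F. N. Ignat'ev, Sov. Phys. JETP **57**, 439 (1983).

[8] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003), Sec. IV B.

[9] A. Kumar, I. Procaccia, and M. Singh, EPL **135**, 66001 (2021).

[10] T. Pettinari, E. Lerner, and G. Düring, arXiv:2611.27564, and references therein.

[11] Y. Nishikawa, M. Ozawa, A. Ikeda, P. Chaudhuri, and L. Berthier, Phys. Rev. X **12**, 021001 (2022).

[12] S. N. Majumdar, C. Sire, A. J. Bray, and S. J. Cornell, Phys. Rev. Lett. **77**, 2867 (1996); B. Derrida, V. Hakim, and R. Zeitak, Phys. Rev. Lett. **77**, 2871 (1996).

[13] R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[14] H. L. Smith, *Monotone Dynamical Systems* (AMS, 1995).

[15] M. Poplavskyi and G. Schehr, Phys. Rev. Lett. **121**, 150601 (2018).

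[16] W. FitzGerald, R. Tribe, and O. Zaboronski, Ann. Probab. **50**, 2409 (2022); arXiv:2107.14504.

[17] A. Dembo, B. Poonen, Q.-M. Shao, and O. Zeitouni, J. Am. Math. Soc. **15**, 857 (2002); A. Dembo and S. Mukherjee, Ann. Probab. **43**, 85 (2015).

[18] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[19] J. Lin, A. Saade, E. Lerner, A. Rosso, and M. Wyart, EPL **105**, 26003 (2014); C. Ruscher and J. Rottler, arXiv:1908.01081.

[20] J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).
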